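\documentclass[a4paper,twoside]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{definition}
\newtheorem{defin}{Definition}
\newtheorem{ejem}{Example}
\newtheorem{teo}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lema}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\F}{\mathcal{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fr}{\mathfrak{r}}

\title{Global Invariant Branches of Non-degenerate Foliations\\ in Arbitrary Dimension and Codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Molina-Samper proved that the isolated invariant branches of a complex hyperbolic Newton non-degenerate foliation on a projective toric surface are algebraic. We extend this theorem to non-degenerate foliations of any dimension and codimension, on complete toric varieties and on compactifications of semi-abelian varieties, with no hyperbolicity assumption. The branches concerned are those that no local symmetry can move; in codimension one they include all the isolated ones. The proof shows that the translations preserving the foliation move every leaf, apart from finitely many algebraic ones. The conclusion can fail when non-degeneracy fails at a single point.
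\end{abstract}

\section{Introduction}
This paper deals with the passage from local to global invariant subvarieties for foliations on toric varieties. Our main result is the following one:
\begin{quote}
\textbf{Theorem \ref{teo:main}.} Let $\F$ be a Newton non-degenerate foliation, of any dimension and codimension, on a nonsingular complete toric variety. The rigid invariant branches of $\F$ extend to algebraic subvarieties, and these subvarieties are finite in number. In codimension one, this applies to all the isolated invariant branches.
\end{quote}
A foliation is Newton non-degenerate when it becomes a subbundle of the logarithmic tangent bundle after a toric modification. An invariant branch is an irreducible invariant germ of the same dimension as the leaves. It is isolated when no sequence of blowing-ups turns it into a regular leaf having normal crossings with the divisor. It is rigid when no local flow preserving the foliation and the divisor can move it. The theorem also holds when the torus is replaced by a semi-abelian variety.

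For complex hyperbolic foliations on surfaces, the statement about isolated branches is the main theorem of B. Molina-Samper in \cite{Mol1}. F. Cano and Molina-Samper used it in \cite{CM} to construct invariant surfaces for germs in dimension three. Non-degeneracy in higher dimension was related to reduction of singularities by Molina-Samper \cite{Mol2} in codimension one, and by B. Balo \cite{Bal} for forms of any degree. The local theory in the plane is developed further in \cite{FGM}. To our knowledge, the extension property was known only on surfaces.

The proof in \cite{Mol1} shows that the Newton polygon has zero area, and then goes through an explicit list of foliations. We replace the list by a structure theorem:
\begin{quote}
\textbf{Theorem \ref{teo:structure}.} Let $H$ be the connected group of translations preserving a Newton non-degenerate foliation $\F$. The points where the orbit of $H$ is tangent to $\F$ form a finite union of leaves, all of them algebraic.
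\end{quote}
In particular $H$ is never trivial, so the Newton polytope has zero volume.

On an abelian variety, the non-degenerate foliations are the regular ones. They were classified in codimension one by \'E. Ghys \cite{Ghy}. In codimension $q$, F. Lo Bianco and J.V. Pereira \cite{LP} deduced from Bott's vanishing theorem that $H$ has codimension at most $q$. That bound is false on toric varieties (Example \ref{ej:hyp}), and we argue differently. We use an addition lemma of Kneser type, whose idea comes from the work of Z. Ran \cite{Ran} and O. Debarre \cite{Deb} on subvarieties of abelian varieties. From it we derive an inequality that extends H. Tango's theorem \cite{Tan} on morphisms from projective spaces to Grassmannians.

In codimension one we obtain a description of all the global invariant hypersurfaces:
\begin{quote}
\textbf{Theorem \ref{teo:dichotomy}.} A Newton non-degenerate foliation of codimension one on a nonsingular complete toric variety is given by a closed rational form. The hypersurfaces extending rigid branches are exactly its polar components that meet the torus. If there is no rational first integral, no other invariant algebraic hypersurface meets the torus.
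\end{quote}

Section \ref{sec:limits} shows that three natural strengthenings of Theorem \ref{teo:main} are false. First, non-degeneracy allows every saddle-node on a surface except the trace type ones whose strong separatrix lies in the divisor, and one such point is enough to produce a transcendental isolated branch. Second, in codimension two, ``rigid'' cannot be replaced by ``isolated''. Third, in every ambient dimension the conclusion fails if we admit a single Morse point in the torus.

\section{Generalities on Foliated Spaces}
Here we fix the definitions and compare them with the two-dimensional ones of \cite{Mol1}.

\subsection{Ambient spaces}
Let $G$ be a complex semi-abelian variety of dimension $n$, written multiplicatively. The main case is the torus $\TT=(\CC^*)^n$. All the tangent spaces of $G$ are identified with its Lie algebra $\fg$ by translation. \emph{Subgroups} $H,R,S$ are always algebraic and connected, and $\fh,\fr,\fs$ are their Lie algebras. A property holds at a \emph{very general} point if it holds outside countably many proper closed subvarieties. We use two standard facts.
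\begin{enumerate}
\item[(G1)] $G$ has countably many subgroups. Indeed, the Lie algebra of a subgroup is spanned by its intersection with the kernel of the exponential map.
\item[(G2)] If $C$ is a nonsingular irreducible variety and $f:C\to G$ is a morphism, the images of the differentials $d_cf$, $c\in C$, span the Lie algebra of a subgroup. Indeed, the elements $f(c)f(c')^{-1}$ generate a subgroup $R$, which is the image of the corresponding product map on $C^{2r}$ for large $r$. The set $f(C)$ lies in a coset of $R$, and $C^{2r}\to R$ is generically smooth.
\end{enumerate}

A \emph{compactification} of $G$ is a complete irreducible variety that contains $G$ as an open subset and to which the translation action extends. An \emph{ambient space} $(X,E)$ is a nonsingular compactification $X$ such that $E=X\setminus G$ is a simple normal crossings divisor. For $G=\TT$, these are the nonsingular complete toric varieties.

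\subsection{Newton non-degenerate foliations}
Let $\F$ be a singular holomorphic foliation on $X$, of dimension $p$ and codimension $q=n-p$, with $0<p<n$. Its tangent spaces $F_x\subset\fg$ define a rational map
$$
\gamma:X\dashrightarrow \mathrm{Gr}(p,\fg),\qquad x\mapsto F_x,
$$
called the \emph{Gauss map}. We denote by $H$ the identity component of the group of translations that preserve $\F$.

\begin{defin}\label{def:nnd}
The foliation $\F$ is \emph{Newton non-degenerate} if $\gamma$ is a morphism on some compactification of $G$. In particular, $\F$ is then regular on $G$.
\end{defin}

When $G=\TT$, the foliation is defined by a $q$-form $\Omega=\sum_{m\in\mathbb{Z}^n}x^m\Omega_m$, with $\Omega_m\in\bigwedge^q\fg^*$, whose coefficients are Laurent polynomials without common factor. Its \emph{Newton polytope} $\Delta$ is the convex hull of $\{m;\ \Omega_m\neq0\}$. For a face $\tau$ of $\Delta$, put $\Omega_\tau=\sum_{m\in\tau}x^m\Omega_m$. The next lemma justifies the terminology (compare \cite{Mol2,Bal}).

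\begin{lema}\label{lema:newton}
If $G=\TT$, then $\dim\Delta=n-\dim H$, and the following are equivalent:
\begin{enumerate}
\item $\F$ is Newton non-degenerate.
\item $\F$ defines a subbundle of $T_{X'}(-\log E')$ on some nonsingular toric modification $(X',E')$ of $X$.
\item $\Omega_\tau$ has no zeros in $\TT$, for every face $\tau$ of $\Delta$, including $\Delta$ itself.
\end{enumerate}
\end{lema}
\begin{proof}
A translation $t$ preserves $\F$ if and only if $\sum t^mx^m\Omega_m$ is a unit times $\Omega$. Comparing supports, the unit is a constant. Thus the condition is that $t^{m-m'}=1$ for all $m,m'$ in the support, and the dimension formula follows.

The bundle $T_{X'}(-\log E')$ is trivial with fibre $\fg$, so 2 says that $\gamma$ is a morphism on $X'$. Any two compactifications of $\TT$ are dominated by a nonsingular toric variety $X'$ whose fan refines the normal fan of $\Delta$. Hence 1 and 2 are equivalent, and can be tested on such varieties. On $X'$, the coefficients of $\Omega$ are sections of the line bundle associated with $\Delta$. On an orbit corresponding to $\tau$ they restrict to the coefficients of $\Omega_\tau$, up to a monomial. They have no common divisor, so $\gamma$ is a morphism if and only if they have no common zero. This is 3.
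\end{proof}

\begin{rem}\label{rem:surfaces}
Let $n=2$ and $G=\TT$. A foliation is of \emph{weak toric type} in the sense of \cite{Mol1} if all its points become presimple after blowing up corners of the divisor. At a regular presimple point, $\gamma$ is defined. At a singular one, the foliation is generated by a vector field with non-nilpotent linear part, of one of the forms
$$
ax\partial_x+by\partial_y,\quad E=(xy=0);\qquad\quad ax\partial_x+b\partial_y,\quad E=(x=0),\ b(0)=0.
$$
As a logarithmic vector field, it vanishes only in the second case and when $a(0)=0$. This is a trace type saddle-node with strong separatrix in $E$. Hence a weak toric type foliation satisfies Definition \ref{def:nnd} exactly when no such point appears. In particular, all the complex hyperbolic ones, which have no saddle-nodes at all, satisfy it. The definition of non-degeneracy in \cite{Mol1} admits every presimple point; it agrees with ours in the complex hyperbolic case treated there.
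\end{rem}

\subsection{Rigid and isolated invariant branches}
An \emph{invariant branch} $(\Gamma,x)$ is an irreducible analytic germ of dimension $p$ at a point $x\in X$, not contained in $E\cup\mathrm{Sing}(\F)$, and tangent to $\F$ at its general points. It \emph{extends} to an irreducible algebraic subvariety $Y\subset X$ if it is an irreducible component of the germ $(Y,x)$. A \emph{local symmetry} at $x$ is a germ of holomorphic vector field, tangent to $E$, whose local flow preserves $\F$.

\begin{defin}
An invariant branch $(\Gamma,x)$ is \emph{rigid} if every local symmetry at $x$ is tangent to $\Gamma$.
\end{defin}
A branch that is not rigid belongs to a non-constant one-parameter family of invariant branches, all of them equivalent under local automorphisms of $(X,E,\F)$.

\begin{rem}\label{rem:holonomy}
In a foliated chart, the transverse components of a symmetry are constant on the plaques. So, if a symmetry is tangent to a leaf at one point, it is tangent along the whole leaf. Otherwise, it gives a nonzero normal vector fixed by the linear holonomy. In particular, a branch is rigid if its linear holonomy, in arbitrarily small neighbourhoods of $x$, fixes no nonzero vector.
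\end{rem}

Consider finite compositions $\sigma$ of blowing-ups over a neighbourhood of $x$, adding the exceptional divisor to $E$ at each step. We call $\sigma$ \emph{admissible} if each center is nonsingular of codimension at least two, has normal crossings with the divisor, and does not contain the strict transform of $\Gamma$.

\begin{defin}
An invariant branch $(\Gamma,x)$ is \emph{isolated} if, for every admissible $\sigma$, its strict transform contains a point of $\sigma^{-1}(x)$ where the foliation is singular, or where the leaf does not have normal crossings with the divisor.
\end{defin}
For $n=2$, this is the definition in \cite{Mol1}.

\begin{prop}\label{prop:isolated}
In codimension one, every isolated invariant branch is rigid.
\end{prop}
\begin{proof}
Let $f$ be a reduced equation of $\Gamma$ and let $v$ be a local symmetry not tangent to $\Gamma$. We show that $\Gamma$ is not isolated. The ideal $J=(f,vf,v^2f,\ldots)$ is preserved by the flow of $v$, and its zero set has codimension at least two.

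We use functorial principalization \cite[Theorem 3.35 and 3.44]{Kol}. It gives a sequence $\sigma$ of blowing-ups that makes $J$ locally monomial and commutes with local isomorphisms. The centers are nonsingular, lie over the zero set of $J$, and have normal crossings with the divisor. After omitting the trivial blowing-ups, $\sigma$ is admissible. By functoriality, the flow of $v$ preserves the centers. So $v$ lifts to a vector field $v'$ tangent to the total divisor $E'$.

Let $y\in\sigma^{-1}(x)$ be a point of the strict transform $\Gamma'$. Write $f\circ\sigma=\mu f'$, where the monomial $\mu$ generates the pull-back of $J$ at $y$. As $\mu$ divides $v'\mu$, we have $(f',v'f',v'^2f',\ldots)=(1)$. Since $f'(y)=0$, this forces $v'(y)\neq0$.

Choose coordinates $(t,z)$ at $y$ such that $v'=\partial_t$ and the components of $E'$ are of the form $z_i=0$. Then $f'$ does not vanish identically on the $t$-axis. Hence its zero set contains no component of $E'$, and so it equals $\Gamma'$. By Weierstrass preparation, $\Gamma'$ is given by the roots $\tau_1(z),\ldots,\tau_r(z)$ of a monic polynomial in $t$.

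The foliation is invariant under $\partial_t$ and not tangent to it. So it is defined by $dt+\alpha$, where $\alpha$ is a meromorphic one-form in the variables $z$. The invariance of $\Gamma'$ gives $d\tau_i=-\alpha$ at a general $z$, for every $i$. Thus $\alpha=-d\tau$, where $\tau=\frac1r\sum\tau_i$ is holomorphic. The foliation is given by $d(t-\tau)$, so it is regular at $y$ and has normal crossings with $E'$.
\end{proof}

\section{Pairs of Subvarieties in General Position}
We show that, when general translates of two subvarieties of $G$ have common tangent directions, a subgroup accounts for them. We need this for algebraic families of subvarieties, so we give a full proof.

Let $M$ be a nonsingular irreducible variety, with morphisms $\pi:M\to G$ and $\phi:M\to V$, where $V$ is a vector space. For $e\in M$, put
\begin{equation}\label{eq:K}
K_e=d_e\pi(\ker d_e\phi)\subset\fg.
\end{equation}

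\begin{lema}\label{lema:kneser}
Given two such triples $(M,\pi,\phi)$ and $(M',\pi',\phi')$, there is a subgroup $S\subset G$ such that, for very general $(e,e')\in M\times M'$,
$$
K_e\cap K'_{e'}\subset\fs,\qquad \fs=(K_e\cap\fs)+(K'_{e'}\cap\fs).
$$
\end{lema}
\begin{proof}
Let $U\subset M\times M'$ be a dense open set where $d\phi$ and $d\phi'$ have constant rank and the spaces $W_{a,a'}=K_a+K'_{a'}$ form a vector bundle. For each subgroup $R$, the condition $\fr\subset W_{a,a'}$ defines a closed subset $U_R\subset U$. The subgroups with $U_R=U$ are stable under products, so there is a largest one, $S$. By (G1), a very general $(e,e')$ lies in no $U_R\neq U$. Fix such a pair. Then
\begin{equation}\label{eq:max}
\fr\subset W_{e,e'}\ \Longrightarrow\ \fr\subset\fs,\qquad\text{for every subgroup }R.
\end{equation}

Let $A$ be the fibre of $(\phi,\phi')|_U$ through $(e,e')$. It is nonsingular, with tangent spaces $\ker d\phi\oplus\ker d\phi'$. Consider
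$$
\psi:A\times S\to G,\qquad \psi(a,a',s)=\pi(a)\,\pi'(a')^{-1}s^{-1}.
$$
The image of $d\psi$ at $(a,a',s)$ is $W_{a,a'}+\fs=W_{a,a'}$, so $\psi$ has constant rank. Let $C$ be the connected component of the fibre of $\psi$ that contains $c=(e,e',1)$. It is nonsingular and irreducible.

By the rank theorem, $\psi$ maps a small neighbourhood of $c$ submersively onto a submanifold of $G$. At the points of $C$ near $c$, the space $W_{a,a'}$ is the tangent space of this submanifold at $\psi(c)$. Hence $W_{a,a'}=W_{e,e'}$ there, and therefore on all of $C$.

It follows that the differential of $f:C\to G$, $f(a,a',s)=\pi(a)$, takes its values in $W_{e,e'}$. By (G2) and \eqref{eq:max}, it takes its values in $\fs$. As $T_cC=\ker d_c\psi$, the image of $d_cf$ is $K_e\cap(K'_{e'}+\fs)$. Thus
$$
K_e\cap(K'_{e'}+\fs)\subset\fs.
$$
This gives the first assertion. For the second one, write $u\in\fs\subset W_{e,e'}$ as $u=w+w'$, with $w\in K_e$ and $w'\in K'_{e'}$. The last inclusion gives $w\in\fs$, and then $w'\in\fs$.
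\end{proof}

\section{Non-degenerate Families of Linear Subspaces}
This section does not use integrability. A \emph{non-degenerate family} $F$ of rank $p$ in a vector space $V$ is a morphism $G\to\mathrm{Gr}(p,V)$, $x\mapsto F_x$, that extends to some compactification of $G$. The annihilators $F_x^\perp\subset V^*$ form another one. The restriction of $F$ to a subgroup $S$ is non-degenerate too, since the closure of $S$ is a compactification of $S$.

\subsection{Swept cones and translations}
Let $M_F=\{(x,v)\in G\times V;\ v\in F_x\}$, with its projections $\pi$ and $\phi$, and define $K_e$ for $e\in M_F$ by \eqref{eq:K}. For an irreducible closed subvariety $Y\subset G$, the \emph{cone swept along $Y$} is the irreducible variety
$$
F[Y]=\overline{\phi(\pi^{-1}(Y))}=\overline{\textstyle\bigcup_{y\in Y}F_y}\subset V.
$$
If $y=\pi(e)$ is a nonsingular point of $Y$, the rank at $e$ of $\phi|_{\pi^{-1}(Y)}$ is
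\begin{equation}\label{eq:rank}
p+\dim Y-\dim(T_yY\cap K_e).
\end{equation}
By generic smoothness, $\dim F[Y]$ is the maximum of these numbers. Non-degeneracy allows us to drop the condition $y=\pi(e)$.

\begin{lema}\label{lema:sweep}
Let $F,F'$ be non-degenerate families of ranks $p,p'$ in $V,V'$. Then
\begin{align}
\dim (F\oplus F')[Y]&=p+p'+\dim Y-\min\dim(T_yY\cap K_e\cap K'_{e'}),\label{eq:two}\\
\dim F[Y]&=p+\dim Y-\min\dim(T_yY\cap K_e),\label{eq:one}
\end{align}
where $y\in Y_{\rm reg}$, $e\in M_F$ and $e'\in M_{F'}$ vary independently. The minima are attained on dense open sets. In particular, $\dim F[gY]=\dim F[Y]$ for every $g\in G$.
\end{lema}
\begin{proof}
Formula \eqref{eq:one} is the case $F'=0$ of \eqref{eq:two}, and we may assume $p+p'>0$. For $g=(g_1,g_2)\in G^2$, consider the family $F^g_x=F_{g_1x}\oplus F'_{g_2x}$. By \eqref{eq:rank}, the dimension of $F^g[Y]$ is the right-hand side of \eqref{eq:two}, with the minimum restricted to the triples such that $\pi(e)=g_1y$ and $\pi'(e')=g_2y$. Every triple occurs for some $g$. So it suffices to show that $\dim F^g[Y]$ does not depend on $g$.

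By Chow's lemma, there is a projective birational model $\tilde Y$ of $Y$ with morphisms to the two compactifications on which $F$ and $F'$ are defined. As $G$ acts on these, the spaces $F^g_y$ extend to a subbundle of the trivial bundle $V\oplus V'$ over $G^2\times\tilde Y$. Let $Q$ be the bundle of lines in this subbundle. The morphism $Q\to G^2$ is flat and projective, with integral fibres $Q_g$ of some dimension $N$. The natural map $Q\to\PP(V\oplus V')$ sends $Q_g$ onto the projectivization of $F^g[Y]$.

Let $\ell$ be the pull-back of the hyperplane class and let $a$ be a relatively ample class. The dimension of the image of $Q_g$ is the largest $j$ with $(\ell^j\cdot a^{N-j}\cdot Q_g)>0$. By flatness, these intersection numbers do not depend on $g$.

Finally, $K_e$ is the kernel of the linear map $u\mapsto d_x\gamma(u)(v)\in V/F_x$, where $e=(x,v)$ and $\gamma(x)=F_x$. So the dimensions of the intersections are upper semicontinuous.
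\end{proof}

The \emph{stabilizer} $H$ of $F$ is the largest subgroup such that $F_{hx}=F_x$ for all $h\in H$ and $x\in G$. It is also the stabilizer of $F^\perp$, and $\fh\subset K_e$ for every $e$.

\begin{cor}\label{cor:constant}
If $F$ is constant on a subgroup $R$, then $R\subset H$. Hence, for a subgroup $S\supset H$, the stabilizer of $F|_S$ is $H$.
\end{cor}
\begin{proof}
We have $\dim F[gR]=\dim F[R]=p$. As $F[gR]$ is irreducible, it equals $F_x$ for every $x\in gR$.
\end{proof}

\subsection{An inequality of Tango type}
\begin{prop}\label{prop:tango}
Let $F$ be a non-degenerate family in $V$, with stabilizer $H\neq G$. Then
$$
\dim F[G]+\dim F^\perp[G]\ \geq\ \dim V+\dim G-\dim H+1.
$$
\end{prop}
\begin{proof}
Let $S$ be the subgroup given by Lemma \ref{lema:kneser} for $M_F$ and $M_{F^\perp}$. Write $K,K'$ for the two spaces at a very general pair. We claim that, for $R\in\{S,G\}$,
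\begin{equation}\label{eq:claim}
\fr=(K\cap\fr)+(K'\cap\fr)\ \Longrightarrow\ R\subset H.
\end{equation}
Indeed, under this hypothesis the codimension of $K\cap K'\cap\fr$ in $\fr$ is the sum of the codimensions of $K\cap\fr$ and $K'\cap\fr$. By Lemma \ref{lema:sweep}, the irreducible varieties
$$
(F\oplus F^\perp)[R]\ \subset\ F[R]\times F^\perp[R]
$$
have the same dimension, so they coincide. The pairing $V\times V^*\to\CC$ vanishes on the first one. Hence $F_y^\perp$ annihilates $F_x$ for all $x,y\in R$. Thus $F$ is constant on $R$, and Corollary \ref{cor:constant} proves the claim.

For $R=S$, we get $K\cap K'\subset\fs\subset\fh$. For $R=G$, we get $K+K'\neq\fg$. Therefore $\dim K+\dim K'\leq\dim G-1+\dim H$. On the other hand, \eqref{eq:one} gives
$$
\dim F[G]+\dim F^\perp[G]=\dim V+2\dim G-\dim K-\dim K',
$$
and the inequality follows.
\end{proof}

\begin{rem}
The left-hand side is at most $2\dim V$. So a non-constant morphism from a complete toric variety, or from an abelian variety, to $\mathrm{Gr}(p,V)$ has an image of dimension less than $\dim V$. For projective spaces, this is Tango's theorem \cite{Tan}.
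\end{rem}

\section{Rigid Invariant Subvarieties}
We now prove the two main theorems. Let $\F$ be a Newton non-degenerate foliation on an ambient space $(X,E)$. Its tangent spaces form a non-degenerate family $F$ in $V=\fg$, with stabilizer $H$. Consider the algebraic set
$$
Z_\F=\{x\in G;\ \fh\subset F_x\}.
$$

\subsection{Leaves fixed by the stabilizer}
\begin{teo}\label{teo:structure}
The set $Z_\F$ is a finite, possibly empty, union of leaves of $\F|_G$. Each of them is a nonsingular closed algebraic subvariety of $G$.
\end{teo}
\begin{proof}
By Remark \ref{rem:holonomy}, in a foliated chart $Z_\F$ is the product of a plaque and an analytic subset of the transversal. So it is enough to prove that each irreducible component $Z$ of $Z_\F$ has dimension at most $p$. The same local description shows that
\begin{equation}\label{eq:tangent}
\fh\subset F_z\subset T_zZ,\qquad z\in Z_{\rm reg}.
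\end{equation}

Apply Lemma \ref{lema:kneser} to $M=Z_{\rm reg}$, with $\phi$ constant, and to $M'=M_{F^\perp}$. We obtain a subgroup $S$ such that, for very general $(z,e')$, the spaces $K=T_zZ$ and $K'=K'_{e'}$ satisfy
\begin{equation}\label{eq:S}
\fh\subset K\cap K'\subset\fs=(K\cap\fs)+(K'\cap\fs).
\end{equation}
In particular $H\subset S$. By \eqref{eq:one}, we have
\begin{equation}\label{eq:dims}
\begin{aligned}
\dim F^\perp[S]&=q+\dim S-\dim(\fs\cap K'),\\
\dim F^\perp[Z]&=q+\dim Z-\dim(K\cap K').
\end{aligned}
\end{equation}

\emph{Step 1: $Z$ is invariant under $S$.} The map $Z_{\rm reg}\to G/S$ has constant rank near $z$. So the component $Y$ of $Z\cap zS$ through $z$ is nonsingular at $z$, with tangent space $K\cap\fs$. Using \eqref{eq:one}, \eqref{eq:S} and \eqref{eq:dims}, we get
\begin{align*}
\dim F^\perp[Y]&\geq q+\dim(K\cap\fs)-\dim(K\cap\fs\cap K')\\
&=q+\dim\fs-\dim(\fs\cap K')\\
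&=\dim F^\perp[S]=\dim F^\perp[zS].
\end{align*}
Since $F^\perp[zS]$ is irreducible and contains $F^\perp[Y]$, the two cones are equal. Now $Y\subset Z_\F$ means that $F^\perp[Y]\subset\fh^\perp$. Hence $F^\perp[zS]\subset\fh^\perp$, that is, $zS\subset Z_\F$.

This holds for a Zariski dense set of points $z\in Z$, so $ZS\subset Z_\F$. The set $ZS$ is irreducible and contains the component $Z$. Thus $ZS=Z$.

\emph{Step 2: an upper bound.} By Step 1 we have $\fs\subset K$, and then \eqref{eq:S} gives $K\cap K'=\fs\cap K'$. From \eqref{eq:dims} and $F^\perp[Z]\subset\fh^\perp$, we obtain
\begin{equation}\label{eq:upper}
\dim Z+\dim F^\perp[S]=\dim F^\perp[Z]+\dim S\leq n+\dim S-\dim H.
\end{equation}

\emph{Step 3: $S=H$.} For $s\in S$, Step 1 and \eqref{eq:tangent} give $F_{zs}\subset T_{zs}Z=K$. Hence $\dim F[S]=\dim F[zS]\leq\dim Z$, and \eqref{eq:upper} yields
$$
\dim F[S]+\dim F^\perp[S]\leq n+\dim S-\dim H.
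$$
The family $F|_S$ lives in the $n$-dimensional space $\fg$, and its stabilizer is $H$ by Corollary \ref{cor:constant}. If $S\neq H$, this inequality contradicts Proposition \ref{prop:tango}.

Thus $S=H$. Then $F$ is constant on $S$, so $\dim F^\perp[S]=q$, and \eqref{eq:upper} reads $\dim Z\leq n-q=p$.
\end{proof}

\begin{cor}
The group $H$ is not trivial; if $G=\TT$, the Newton polytope has zero volume. Every leaf of $\F|_G$ whose linear holonomy fixes no nonzero vector is algebraic, and there are finitely many such leaves.
\end{cor}
\begin{proof}
If $H$ were trivial, we would have $Z_\F=G$, which is impossible since $p<n$. The rest follows from Lemma \ref{lema:newton} and Remark \ref{rem:holonomy}.
\end{proof}

\subsection{Global nature of rigid invariant branches}
\begin{teo}\label{teo:main}
Let $\F$ be a Newton non-degenerate foliation on an ambient space $(X,E)$. Every rigid invariant branch extends to an algebraic subvariety of $X$, namely the closure of one of the finitely many leaves in $Z_\F$. In codimension one, this applies to every isolated invariant branch.
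\end{teo}
\begin{proof}
Let $(\Gamma,x)$ be rigid. Each $u\in\fh$ defines a vector field on $X$ that is a local symmetry at $x$, so it is tangent to $\Gamma$. At a general point $y\in\Gamma$, we get $\fh\subset T_y\Gamma=F_y$. Hence $\Gamma\subset\overline{Z_\F}$. Both sets have pure dimension $p$ by Theorem \ref{teo:structure}, so $\Gamma$ is an irreducible component of the germ of $\overline{Z_\F}$ at $x$. The last assertion follows from Proposition \ref{prop:isolated}.
\end{proof}

By Remark \ref{rem:surfaces}, this contains the main theorem of \cite{Mol1}. We also obtain a bound for the degrees.

\begin{cor}\label{cor:degree}
Let $X=\PP^n$, and suppose that the Pl\"ucker coordinates of the Gauss map are coprime homogeneous polynomials of degree $d$. The sum of the degrees of the subvarieties extending rigid branches is at most $d^{\,q}$.
\end{cor}
\begin{proof}
The set $Z_\F$ is defined in $\TT$ by the coefficients of the contractions $i_u\Omega$, $u\in\fh$. These are linear combinations of the Pl\"ucker coordinates. As $Z_\F$ has pure codimension $q$, its components are components of the intersection of $q$ general members of this linear system. We conclude by B\'ezout's inequality \cite[Example 12.3.1]{Ful}.
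\end{proof}

\begin{ejem}\label{ej:hyp}
Take $P=1+x_1^d+\cdots+x_{n-1}^d$ and $\lambda\notin\mathbb{Q}$. Let $\F$ be given by $dP-\lambda P\,dx_n/x_n$. Its Gauss map is the first projection of $\PP^{n-1}\times\PP^1$ followed by a finite morphism. So $\F$ is Newton non-degenerate, $H$ is the last factor $\CC^*$, and $Z_\F=(P=0)$. The branches of $P=0$ at general points of $P=x_n=0$ are rigid, by Remark \ref{rem:holonomy}. Thus the bound of Corollary \ref{cor:degree} is attained for $q=1$ and all $n,d$.
\end{ejem}

\section{Rational First Integrals and Global Invariant Hypersurfaces}
In codimension one, every leaf in $Z_\F$ does carry a rigid branch. This gives a counterpart, in all dimensions, of the existence and dichotomy results of \cite{Mol1}. As in that paper, we compare the two ends of an orbit of $\CC^*$.

\begin{teo}\label{teo:dichotomy}
Let $\F$ be a Newton non-degenerate foliation of codimension one on a nonsingular complete toric variety $X$.
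\begin{enumerate}
\item $\F$ is defined by a closed rational one-form whose polar set in $\TT$ is $Z_\F$.
\item The hypersurfaces extending rigid branches are exactly the components of $\overline{Z_\F}$.
\item Either $\F$ has a rational first integral, or these are the only irreducible invariant algebraic hypersurfaces not contained in $E$.
\end{enumerate}
\end{teo}
\begin{proof}
1. Since $Z_\F\neq\TT$, some one-dimensional subtorus of $H$ is not everywhere tangent to $\F$. Write $\TT=\TT_0\times\CC^*$, with this subtorus as the last factor, and put $u=z\partial_z$. The form $\omega=\Omega/\Omega(u)$ is $H$-invariant, so
$$
\omega=dz/z+\alpha,
$$
where $\alpha$ is a rational one-form on $\TT_0$. Integrability gives $d\alpha=0$. For $u'\in\fh$, Cartan's formula shows that $\omega(u')$ is constant. Hence $Z_\F=(\Omega(u)=0)$, which is the polar set of $\omega$ in $\TT$.

2. One inclusion is Theorem \ref{teo:main}. Let $Z=Z_0\times\CC^*$ be a component of $Z_\F$, and take $y\in Z_0$. Since $X$ is complete and toric, the inclusion of $\TT$ extends to a toric morphism $\TT_0\times\CC\to X$. It sends the nonsingular germ of $Z_0\times\CC$ at $(y,0)$ into a branch $(\Gamma,x)$ of $\overline Z$.

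Suppose that a local symmetry $v$ at $x$ is not tangent to $\Gamma$. Being tangent to $E$, it is a holomorphic combination of elements of $\fg$. So it lifts to a logarithmic vector field near $(y,0)$. The function $g=\omega(v)$ has a pole along $Z$, and it has an expansion $g=\sum_{j\geq0}g_jz^j$, with $g_j$ meromorphic on $\TT_0$ at $y$.

The Lie derivative $L_v\omega=dg$ is proportional to $\omega$. Thus $dg=u(g)\,\omega$, that is,
$$
dg_j=j\,g_j\,\alpha,\qquad j\geq0.
$$
Some $g_j$ has a pole along $Z_0$. It is not constant, so $j>0$. Therefore $\alpha=dg_j/(jg_j)$ has a simple pole along $Z_0$, with negative residue.

Replacing $z$ by $1/z$ changes $\alpha$ into $-\alpha$. The residues of $\alpha$ and $-\alpha$ cannot both be negative. Hence $\overline Z$ has a rigid branch at one of the two ends.

3. An invariant hypersurface that meets $\TT$ and is not in $\overline{Z_\F}$ is not preserved by $H$. So it has infinitely many distinct $H$-translates, all of them invariant. By the Darboux--Jouanolou theorem \cite{Jou}, a codimension one foliation on $\PP^n$ with infinitely many invariant algebraic hypersurfaces has a rational first integral. This applies here, as $X$ is birational to $\PP^n$.
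\end{proof}

\section{Limits of the Extension Property}\label{sec:limits}
We end by testing the hypotheses of Theorem \ref{teo:main}.

\subsection{Transcendental isolated branches}
Cano and Molina-Samper observed in \cite{CM} that, with saddle-nodes, a curve extending an isolated branch may have another branch that is not isolated. The next example shows that the curve need not exist. Thus the theorem of \cite{Mol1} is false for general foliations of toric type, and the saddle-nodes excluded in Remark \ref{rem:surfaces} cannot be admitted.

\begin{ejem}\label{ej:saddle}
Fix $a\notin\mathbb{Q}$, and consider the foliation on $\PP^2$ generated by
$$
\xi=x\partial_x+(a+x+y)\,y\partial_y.
$$
The three coordinate lines are invariant. The affine singularities $(0,0)$ and $(0,-a)$ are simple, with eigenvalues $1,a$ and $1,-a$. In the charts $(s,t)=(1/x,y/x)$ and $(r,w)=(1/y,x/y)$, we have
\begin{align*}
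s\,\xi&=-s^2\partial_s+(1+t+(a-1)s)\,t\partial_t,\\
-r\,\xi&=(1+w+ar)\,r\partial_r+(1+w+(a-1)r)\,w\partial_w.
\end{align*}
So there are a corner saddle-node at $s=t=0$, a trace type saddle-node at $(s,t)=(0,-1)$, and a radial corner at $r=w=0$. One combinatorial blowing-up removes the radial point, so the foliation is of toric type. The Gauss map $[1:a+x+y]$ is undefined only at the trace type saddle-node.

The function
$$
h(x)=\sum_{k\geq0}\frac{(-x)^k}{a(a+1)\cdots(a+k)}
$$
satisfies $xh'=1-(a+x)h$. Hence $y=-1/h(x)$ is an invariant branch $\Gamma$ at $(0,-a)$. It is transcendental, since $h$ is entire and not a polynomial. It is isolated, because its holonomy around $x=0$ has multiplier $e^{-2\pi ia}\neq1$. Indeed, an admissible $\sigma$ does not change this holonomy, and the holonomy would be trivial if the strict transform passed through a regular point over $(0,-a)$.
\end{ejem}

In higher codimension, isolated branches can come in continuous families, and then they need not be algebraic. We use the lifting construction of \cite[Example 1.1]{LP}.

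\begin{ejem}
The vector field $\xi+xz\partial_z$ has Gauss map $[1:a+x+y:x]$, which is a morphism on $\PP^2\times\PP^1$. So it generates a Newton non-degenerate foliation of codimension two. For $c\in\CC^*$, the equations
$$
y=-1/h(x),\qquad z=ce^x
$$
define a transcendental invariant branch at $(0,-a,c)$. It is isolated, by the holonomy argument above. It is not rigid, since $z\partial_z$ moves it.
\end{ejem}

\begin{ejem}\label{ej:morse}
Let $n\geq2$ and $P=1-x_1-\cdots-x_n$. Take positive real numbers $\lambda_i$ such that $1,\lambda_1,\ldots,\lambda_n$ are linearly independent over $\mathbb{Q}$. Consider the foliation on $\PP^n$ given by $d\varphi$, where $\varphi=\log P+\sum\lambda_i\log x_i$. Its Gauss map is the linear projection with coordinates $\lambda_iP-x_i$. It is undefined at a single point, $b=(\lambda_1,\ldots,\lambda_n)/(1+\sum\lambda_i)$, where the Hessian of $\varphi$ is negative definite.

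Let $\Gamma$ be a branch of $\varphi=\varphi(b)$ at $b$. Suppose that, after an admissible $\sigma$, the foliation is regular at a point of the strict transform over $b$. The first integral $\varphi\circ\sigma-\varphi(b)$ vanishes to order one along the strict transform, so it is a submersion at that point. This contradicts $d_b\varphi=0$. Hence $\Gamma$ is isolated.

If $\Gamma$ were algebraic, $d\varphi$ would vanish on some irreducible algebraic curve through $b$. On the normalized curve, the residue at a pole of a non-constant $x_i$ would give a nontrivial integer relation between $1,\lambda_1,\ldots,\lambda_n$. So $\Gamma$ is transcendental.
\end{ejem}

\subsection{Small degeneracy loci}
In Example \ref{ej:morse} the transcendental branch is based at the degenerate point. For $n\geq3$ this is unavoidable, as a standard vanishing argument shows.

\begin{prop}\label{prop:small}
Let $\F$ be a codimension one foliation on a nonsingular projective toric variety $X$. Assume that the indeterminacy locus $B$ of its Gauss map has codimension at least three. Then every rigid invariant branch based at a point of $X\setminus B$ extends to an algebraic hypersurface.
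\end{prop}
\begin{proof}
By Theorem \ref{teo:main}, we may assume $B\neq\emptyset$. Let $D$ be the smallest divisor supported on $E$ such that the monomials of $\Omega=\sum x^m\Omega_m$ are sections of $L=\mathcal{O}_X(D)$. Then $\Omega$ is a section of $\Omega^1_X(\log E)\otimes L$ with zero set $B$. The image of $\gamma$ has dimension at least two. Otherwise, two general members of the linear system defining $\gamma$ would meet exactly along $B$, and $B$ would have codimension two.

Let $W$ be a surface cut out by general, sufficiently ample hypersurfaces. It avoids $B$, and $L|_W$ is globally generated and big. We have
$$
H^1(X\setminus B,L^{-1})=H^1(X,L^{-1})\hookrightarrow H^1(W,L^{-1})=0.
$$
Here we use, in order, the codimension of $B$, the Enriques--Severi--Zariski lemma, and Mumford's theorem \cite{Mum} that $H^1(W,L^{-1})=0$ for a globally generated big line bundle on a nonsingular projective surface.

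Locally on $X\setminus B$, choose sections $v_i$ of $T_X(-\log E)\otimes L^{-1}$ with $\Omega(v_i)=1$. Integrability gives $d\Omega=\Omega\wedge\eta_i$, where $\eta_i=i_{v_i}d\Omega$ is a logarithmic one-form. We have $\eta_i-\eta_j=c_{ij}\Omega$, for a cocycle $(c_{ij})$ with values in $L^{-1}$. This cocycle is a coboundary, so $d\Omega=\Omega\wedge\lambda$ for a global logarithmic form $\lambda\in\fg^*$. Identifying $m$ with $dx^m/x^m$, we obtain
$$
(m+\lambda)\wedge\Omega_m=0\qquad\text{for every }m.
$$
If $-\lambda$ is in the support of $\Omega$, put $f=x^{-\lambda}$. Otherwise, write $\Omega_m=c_m(m+\lambda)$ for $m$ in the support, and put $f=\sum c_mx^m$. In both cases $f$ is a nonzero section of $L$, and $df+f\lambda$ is $0$ or $\Omega$. Hence
$$
d(\Omega/f)=-(df+f\lambda)\wedge\Omega/f^2=0.
$$
The logarithmic vector field $fv_i$ has constant contraction with this closed form, so it is a local symmetry. It is therefore tangent to any rigid branch $\Gamma$ based in its domain. Thus $f=\Omega(fv_i)$ vanishes on $\Gamma$.
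\end{proof}

Codimension three is optimal. The pull-back of Example \ref{ej:saddle} to $\PP^2\times\PP^{n-2}$ has $B$ of codimension two, and it has transcendental branches based outside $B$ that are rigid by Remark \ref{rem:holonomy}. We do not know whether Proposition \ref{prop:small} holds in codimension $q>1$ when $B$ has codimension at least $q+2$.

\end{document}
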